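\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Matroid Prophet Inequalities with I.I.D.\ Arrivals:\\
The Optimal Ratio for Every Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Requests for the elements of a matroid arrive as a Poisson process and carry
i.i.d.\ values. An online algorithm must accept an independent set, and it is
compared with the offline optimum. In rank one, the best possible guarantee is
the Hill--Kertz constant $\Gamma\approx 0.7454$. For general matroids, the best
known guarantee was $0.6767$. We prove that a posted-price algorithm attains
$\Gamma$ on every matroid. More generally, we determine for every
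$\gamma\in(0,1)$ how long an algorithm has to run to collect a
$\gamma$-fraction of the offline optimum of one time unit. The answer for all
matroids is exactly the answer for rank one.

We also consider the model in which each element arrives once, in random order,
with an i.i.d.\ value. Esfandiari and Hajiaghayi recently asked whether $\Gamma$
can be achieved there. We obtain $(1-\frac{\ln k}{k})\Gamma$ for every matroid
with $k\geq 3$ disjoint bases, which answers their question in the large-market
limit. The proof combines a new potential, the expected rank of a suitably
thinned sample, with a covariance inequality for decision trees.
\end{abstract}

\section{Introduction}

In an online selection problem, elements reveal their values one at a time, and
each must be accepted or rejected on the spot. Babaioff, Immorlica and
Kleinberg~\cite{BIK07} studied the case in which the accepted elements have to
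be independent in a matroid. Their conjecture that a constant fraction of the
optimum can be obtained in random order shaped the area for almost twenty years.
Jaillet, Soto and Zenklusen~\cite{JSZ13} established it in the free order model,
and gave an order-oblivious algorithm for laminar matroids, which also yields a
single-sample prophet inequality. The conjecture was proved in 2026 by
Singla~\cite{Sin26}. The optimal guarantees are now known to be $1/e$ for the
secretary problem and $1/2$ for the single-sample prophet inequality in a fixed
order~\cite{Hua26,ABH26}. Both are the constants for selecting a single element.

It is natural to ask whether matroids remain as easy as rank one when the
algorithm has the most favorable kind of prior information, namely when values
are i.i.d.\ from a known distribution. In rank one, the optimal guarantee is
then the \emph{Hill--Kertz constant}
$\Gamma\approx0.7454$~\cite{HK82,Ker86,CFH21}. It is the solution of
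$T(\Gamma)=1$, where
\begin{equation}\label{eq:T}
T(\gamma)=\int_0^1\frac{dy}{y(1-\ln y)+1/\gamma-1}\qquad\text{for }\gamma\in(0,1).
\end{equation}
The worst case is approached in large markets, where the arrivals become a
Poisson process~\cite{All07}.

As an example, take the connection problem of~\cite{JSZ13}. An operator sells
unit-capacity connections to a server in a capacitated network, so that the sets
of clients who can be served together form a matroid. Suppose that demand at
each location arrives at a known rate, and that all clients draw their
willingness to pay from one known distribution. Which prices should the operator
post over time, and how much is lost against hindsight?

Formally, we are given a matroid $M=(N,\mathcal I)$, a rate $\mu_e>0$ for each
$e\in N$, and a distribution function $F$ on $[0,\infty)$ with finite mean.
\emph{Requests} for the elements $e$ arrive as independent Poisson processes
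with rates $\mu_e$, and each request has an independent value drawn from $F$. A
set of requests is feasible if they are for distinct elements that form an
independent set. We write $\OPT$ for the expected maximum value of a feasible
set of requests arriving during $[0,1]$. An algorithm has \emph{guarantee}
$\gamma$ on horizon $T$ if the requests it accepts during $[0,T]$ are feasible
and have expected value at least $\gamma\OPT$. The usual prophet inequality is
the case $T=1$. We call this the \emph{Poisson model}. It is the large-market
limit of the \emph{random order model}, in which each element arrives exactly
once with an i.i.d.\ value: replace each element by many parallel copies, each
of which is rarely positive.

For general matroids, a guarantee of $1/2$ follows from the work of Kleinberg
and Weinberg~\cite{KW12}, and $1-1/e$ from that of Ehsani et al.~\cite{EHKS18}.
Esfandiari and Hajiaghayi~\cite{EH26} recently improved this to $0.6767$ for
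i.i.d.\ values. They showed that $0.6767$ is the limit of any analysis that pays
step by step for the decrease of the remaining offline optimum, and they asked
whether $\Gamma$ is attainable on every matroid in random order.

\subsubsection*{Our results and techniques}

We settle the Poisson model, for all horizons at once. The function $T$
in~\eqref{eq:T} is an increasing bijection from $(0,1)$ to $(0,\infty)$.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,1)$. For every matroid, all rates and every value distribution,
Algorithm~\ref{alg:main} has guarantee $\gamma$ on horizon $T(\gamma)$. In
particular, it has guarantee $\Gamma$ on horizon $1$. No larger guarantee holds
on horizon $T(\gamma)$ for all instances, even in rank one.
\end{theorem}

The algorithm posts a price for each element. It uses $F$ only to convert values
into quantiles. Its guarantee holds at every value level separately: for each
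$c\geq0$, it accepts in expectation at least $\gamma$ times as many requests of
value above $c$ as the offline optimum does. Since
$T(1-\varepsilon)=\ln\ln(1/\varepsilon)+O(1)$, enlarging the market by a doubly
logarithmic factor recovers a $(1-\varepsilon)$-fraction of the optimum, whatever
the matroid and its rank.

\begin{theorem}\label{thm:once}
In the random order model, there is an algorithm with guarantee
$(1-\frac{\ln k}{k})\Gamma$ for every matroid with $k\geq3$ disjoint bases and
every value distribution.
\end{theorem}

This covers, for instance, the graphic matroids of $2k$-edge-connected graphs.
The limit $\Gamma$ is optimal, as the rank-one matroid on $k$ elements shows. We
do not obtain the exact constant $\Gamma$ in the random order model for bounded
$k$, so that part of the question in~\cite{EH26} remains open. We also make no
claim about running time.

The main difficulty is that $\Gamma$ exceeds $1-1/e$, which is the best possible
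guarantee against the fractional relaxation. A proof therefore has to cover two
very different situations. In a parallel class, each acceptance blocks all other
elements, but the offline optimum also loses value to collisions. In a large
uniform matroid, the offline optimum loses almost nothing, but an acceptance
rarely blocks anything. A general matroid mixes these behaviors, and the mixture
changes with every contraction.

Our analysis uses a potential that interpolates between the two situations. We
scan a fictitious sample in decreasing order of value and thin it, so that no
request enters its greedy basis with probability more than a cap $a$. The
potential is a multiple of the expected rank of the thinned sample. Initially
$a=1$ and nothing is thinned. The cap then decreases over time. In rank one,
this reproduces exactly the continuation value of the Hill--Kertz rule.

To show that the potential decreases no faster than value is collected, we must
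bound the harm that low-valued acceptances do to high-valued requests. The key
step is Lemma~\ref{lem:cov}. It bounds the probability that an element is spanned
early in the scan by the probabilities that it is parallel to other elements
later in the scan. The resulting bound need not be affordable for each element
separately. However, being parallel is a symmetric relation, and after summing
over all elements the imbalances cancel.

\subsubsection*{Related work}

Potentials based on an expected offline optimum go back to~\cite{KW12}. Treating
each value level separately, with the expected rank of a sample as the
potential, is the approach of~\cite{EH26}, and the thinning is our addition to
it. Our time schedule is the solution of Kertz's differential
equation~\cite{Ker86,CFH21}. Lemma~\ref{lem:cov} is an instance of the
two-function inequality of O'Donnell, Saks, Schramm and Servedio~\cite{OSSS05},
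with the greedy algorithm as the decision tree. See~\cite{LPY23} for general
Poisson versions. We include a direct proof.

In rank one, the trade-off between market size and guarantee is due to Brustle,
Correa, D\"utting and Verdugo~\cite{BCDV22}. Peng and Tang~\cite{PT26} recently
showed that $\Gamma$ is also the rank-one constant for non-identical
distributions when the algorithm chooses the order. Our algorithm has no control
over the order. For i.i.d.\ buyers with XOS valuations, $1-1/e$ is
optimal~\cite{EH26}, so our result does not extend to that setting.

\subsubsection*{Organization of the paper}

Section~\ref{sec:poisson} presents the algorithm and proves
Theorem~\ref{thm:main}. Section~\ref{sec:once} transfers the result to the
random order model.

\section{An optimal algorithm for the Poisson model}\label{sec:poisson}

We write $S+e$ for $S\cup\{e\}$ and $c^+$ for $\max\{c,0\}$. Each request has a
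\emph{level} $u\in[0,1]$, which is the upper quantile of its value, with ties
broken at random. Thus levels are uniform, and almost surely a value exceeds $c$
if and only if its level is below $1-F(c)$. For convenience, the algorithm
generates dummy requests of value zero with levels in $(1,\infty)$. The pairs
(time, level) of the requests for $e$ then form a Poisson process of intensity
$\mu_e$ on $[0,T]\times[0,\infty)$. Accepting a dummy request earns nothing, but
it blocks other requests as usual.

Once the elements of an independent set $I$ have been accepted, the residual
matroid is $Q=M/I$. We keep $N$ as its ground set and regard the elements of $I$
as loops. Rank $r$ and span refer to $Q$ unless stated otherwise.

For $x\in\mathbb R_{\geq0}^N$, let $S(x)$ contain each $e$ independently with
probability $1-e^{-x_e}$. Define
\begin{align*}
f_Q(x)&=\E[r(S(x))],\\
A_g(x)&=\Pr[g\notin\Span(S(x))],\\
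K_{eg}(x)&=\Pr[g\in\Span(S(x)+e)\setminus\Span(S(x))].
\end{align*}
Raising $x_e$ by $\delta$ adds $e$ independently with probability
$\delta+o(\delta)$. Together with the exchange property of the span, this gives
\begin{equation}\label{eq:basic}
\frac{\partial f_Q}{\partial x_e}=A_e,\qquad
\frac{\partial A_g}{\partial x_e}=-K_{eg},\qquad
K_{eg}=K_{ge},\qquad K_{gg}=A_g.
\end{equation}
The greedy algorithm spans every upper level set, and hence
\begin{equation}\label{eq:opt}
\OPT=\int_0^\infty f_M\bigl((1-F(c))\,\mu\bigr)\,dc .
\end{equation}

\subsection{The algorithm}

Fix $Q$ and a parameter $\theta\geq0$, and put $a=1/(1+\theta)$. The
\emph{reference curve} $x(u)$, for $u\geq0$, is defined by $x(0)=0$ and
\begin{equation}\label{eq:ode}
x_e'(u)=\mu_e\,\xi_e(x(u)),\qquad\text{where}\qquad
\xi_e(x)=\frac{a}{\max\{a,A_e(x)\}}\in[a,1].
\end{equation}
The right-hand side is Lipschitz, so the curve exists and is unique. We
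abbreviate $A_g(x(u))$ by $A_g(u)$, and likewise for $K_{eg}$ and $\xi_e$. We
also write $B_g=1-A_g$. One should think of scanning a sample by increasing
level and keeping a request for $e$ at level $u$ with probability $\xi_e(u)$.
This request is kept and increases the rank with probability
\begin{equation}\label{eq:cap}
\xi_e(u)A_e(u)=\min\{A_e(u),a\}.
\end{equation}

Let $u_g=\min\{u\geq0\mid A_g(u)\leq a\}$ be the level at which the thinning of
$g$ stops. Define
\[
k_g(u)=\sum_{e\in N}\mu_eK_{eg}(u),\qquad
\ell_g(u)=\sum_{e\in N}\mu_e\xi_e(u)K_{eg}(u)=-A_g'(u).
\]
If $g$ is not a loop, then $0<\ell_g\leq k_g$. Hence $A_g$ decreases strictly
from $A_g(0)=1$, and $A_g(u_g)=a$. For such $g$ we set
\begin{equation}\label{eq:omega}
\omega_g(u)=
\begin{cases}
1&\text{if }u<u_g,\\[2pt]
\dfrac{A_g(u)}{a}\Bigl(1-\dfrac{\ell_g(u)}{k_g(u)}\Bigr)&\text{if }u\geq u_g,
\end{cases}
\qquad\qquad
z_g(Q,\theta)=\int_0^\infty\omega_g(u)\,du .
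\end{equation}
For a loop $g$ we set $\omega_g=0$ and $z_g=0$. We have
$0\leq\omega_g\leq\min\{1,A_g/a\}$ and $A_g(u)\leq e^{-a\mu_gu}$, so that
$\mu_gz_g\leq(1+\theta)^2$.

The number $z_g$ is the acceptance threshold of $g$. In a rank-one matroid of
total rate one, $z_g=u_g=\theta$. The second case of~\eqref{eq:omega}
contributes only when $g$ can be spanned with the help of elements that are
still being thinned.

It remains to choose $\theta$ as a function of time. Given $\gamma\in(0,1)$, let
\begin{equation}\label{eq:clock}
v(\theta)=\frac{\gamma(1+\theta)e^{-\theta}}{1-\gamma+\gamma(1+\theta)e^{-\theta}},
\qquad
t(\theta)=\int_0^\theta\frac{v(s)}{1+s}\,ds .
\end{equation}
Substituting $y=e^{-s}$ shows that $t(\infty)=T(\gamma)$. Let
$\theta(t)$, for $0\leq t<T(\gamma)$, be the inverse function of $t(\theta)$.
The logarithm of $v/(1-v)$ has derivative $-\theta/(1+\theta)$ in $\theta$.
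Hence, as functions of time,
\begin{equation}\label{eq:rates}
\frac{d\theta}{dt}=\frac1{av},\qquad \frac{dv}{dt}=-\theta(1-v).
\end{equation}
Moreover, $v=\gamma$ at time $0$, and $v\to0$ as $t\to T(\gamma)$.

\begin{algorithm}
\caption{A posted-price algorithm with guarantee $\gamma$ on horizon $T(\gamma)$.}
\label{alg:main}
\begin{enumerate}
\item \textbf{Initialize} $I\leftarrow\emptyset$.
\item \textbf{When} a request for $g$ with level $u$ arrives at time $t<T(\gamma)$:\\
\hspace*{1em}\textbf{if} $u<z_g(M/I,\theta(t))$, \textbf{then} accept it and set
$I\leftarrow I+g$.
\item \textbf{Return} the accepted requests that are not dummies.
\end{enumerate}
\end{algorithm}

Loops of $M/I$ have threshold zero, so the returned set is feasible.

\subsection{The potential}

Our potential at level $u$ is $v\cdot G(Q,\theta,u)$, where
\begin{equation}\label{eq:G}
G(Q,\theta,u)=f_Q(x(u))=\sum_{g\in N}\mu_g\int_0^u\min\{A_g(w),a\}\,dw .
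\end{equation}
The second equality follows from~\eqref{eq:basic} and~\eqref{eq:cap}. Observe
that $G(M,0,u)=f_M(u\mu)$. By the Lipschitz dependence of~\eqref{eq:ode} on
$\theta$, the function $G$ is locally Lipschitz in $\theta$.

We bound the changes of $G$ with the following comparison principle.

\begin{lemma}\label{lem:compare}
Let $y\colon[0,\infty)\to\mathbb R_{\geq0}^N$ be continuously differentiable,
with $y(0)=0$ and $y_e'(u)\leq\mu_e\xi_e(y(u))$ for all $e$ and $u$. Then
$y(u)\leq x(u)$, and hence $f_Q(y(u))\leq G(Q,\theta,u)$, for all $u$.
\end{lemma}

\begin{proof}
Let $d(u)=\sum_e(y_e(u)-x_e(u))^+$. Each $\xi_e$ is Lipschitz and nondecreasing
in every coordinate. Thus $\xi_e(y(u))\leq\xi_e(x(u))+L\,d(u)$ for some constant
$L$. It follows that $d'\leq(L\sum_e\mu_e)\,d$ almost everywhere. Since
$d(0)=0$, Gronwall's inequality gives $d=0$.
\end{proof}

\begin{lemma}\label{lem:contract}
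If $g$ is not a loop of $Q$, then $G(Q/g,\theta,u)\geq G(Q,\theta,u)-B_g(u)$.
\end{lemma}

\begin{proof}
Contracting $g$ can only decrease the functions $A_e$, and thus can only
increase the functions $\xi_e$. Hence the reference curve $x$ of $Q$ satisfies
the hypothesis of Lemma~\ref{lem:compare} in $Q/g$, and
$G(Q/g,\theta,u)\geq f_{Q/g}(x(u))$. The rank of a set $S$ in $Q/g$ is $r(S)-1$
if $g\in\Span(S)$, and it is $r(S)$ otherwise. So
$f_{Q/g}(x(u))=f_Q(x(u))-B_g(u)$.
\end{proof}

Lowering the cap acts essentially as a rescaling of the levels. To state this,
define
\begin{equation}\label{eq:D}
D(Q,\theta,u)=\sum_{g\in N}\mu_g\min\{u,u_g\}\min\{A_g(u),a\}.
\end{equation}

\begin{lemma}\label{lem:shift}
As $\delta\downarrow0$, we have
$G(Q,\theta+\delta,u)\geq G(Q,\theta,u)-\delta\,a\,D(Q,\theta,u)-o(\delta)$.
\end{lemma}

\begin{proof}
The cap for $\theta+\delta$ is $\kappa a$, where
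$\kappa=(1+\theta)/(1+\theta+\delta)$. Thus $1-\kappa=a\delta+o(\delta)$. Below,
$x$, $A_e$, $\xi_e$ and $u_e$ refer to the parameter $\theta$, and we read $a/0$
as $\infty$. Define $y(0)=0$ and
\[
y_e'(u)=\mu_e\min\Bigl\{1,\frac{\kappa a}{A_e(\kappa u)}\Bigr\}.
\]
Then $y_e'(u)\geq\kappa\mu_e\xi_e(\kappa u)$, so that $y(u)\geq x(\kappa u)$ and
$A_e(y(u))\leq A_e(\kappa u)$. Hence $y$ satisfies the hypothesis of
Lemma~\ref{lem:compare} for the parameter $\theta+\delta$, and
$G(Q,\theta+\delta,u)\geq f_Q(y(u))$.

A change of variables gives
\[
y_e(u)=x_e(\kappa u)+\mu_e\int_0^{\kappa u}
\Bigl(\min\Bigl\{\frac1\kappa,\frac a{A_e(s)}\Bigr\}-\xi_e(s)\Bigr)ds .
\]
The integrand lies in $[0,1/\kappa-1]$ and vanishes for $s<u_e$. For fixed
$s>u_e$ we have $A_e(s)<a$, so the integrand equals $1/\kappa-1$ once $\kappa$ is
close enough to $1$. By dominated convergence,
\begin{align*}
y_e(u)&=x_e(u)-(1-\kappa)\mu_e\bigl(u\,\xi_e(u)-(u-u_e)^+\bigr)+o(\delta)\\
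&=x_e(u)-(1-\kappa)\mu_e\,\xi_e(u)\min\{u,u_e\}+o(\delta),
\end{align*}
where we used that $\xi_e(u)=1$ for $u\geq u_e$. The claim now follows
from~\eqref{eq:basic} and~\eqref{eq:cap}.
\end{proof}

\subsection{Paying for acceptances}

Throughout this subsection, $Q$ and $\theta$ are fixed. By
Lemma~\ref{lem:contract}, accepting $g$ decreases $G$ at level $u$ by at most
$B_g(u)$. The next lemma bounds this loss in terms of any later level $w$.

\begin{lemma}\label{lem:cov}
For all $g\in N$ and $0\leq u\leq w$, we have
$B_g(u)\,A_g(w)\leq a\,u\,k_g(w)$.
\end{lemma}

\begin{proof}
Let $\Pi$ and $\Pi'$ be independent Poisson processes on $N\times[0,w]$, each
with intensity $x_e'(s)\,ds$ on $\{e\}\times[0,w]$. Let $Z\subseteq N$ be the set
of elements that occur in $\Pi$. For $s\in[0,u]$, let $Z_s$ be the set of
elements that occur in $\Pi'$ during $[0,s]$ or in $\Pi$ during $(s,u]$. Consider
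\[
\psi(s)=\Pr[\,g\notin\Span(Z_s)\text{ and }g\notin\Span(Z)\,].
\]
Since $Z_0\subseteq Z$, we have $\psi(0)=A_g(w)$. Since $Z_u$ and $Z$ are
independent, we have $\psi(u)=A_g(u)A_g(w)$. Hence
$\psi(0)-\psi(u)=B_g(u)A_g(w)$.

Let $\alpha$, $\alpha_e$, $\beta$ and $\beta_e$ be the indicators that $g$ lies
outside the span of $Z_s$, $Z_s+e$, $Z$ and $Z+e$, respectively. In $\psi(s)$,
the two sets share their points in $(s,s+\delta]$. In $\psi(s+\delta)$, they
receive independent points there. Expanding both probabilities to first order in
$\delta$, we obtain
\begin{align*}
-\psi'(s)&=\sum_{e\in N}x_e'(s)\,
\E\bigl[(\alpha_e\beta_e-\alpha\beta)-(\alpha_e-\alpha)\beta-\alpha(\beta_e-\beta)\bigr]\\
&=\sum_{e\in N}x_e'(s)\,\E\bigl[(\alpha-\alpha_e)(\beta-\beta_e)\bigr].
\end{align*}
Both factors in the last expectation take values in $\{0,1\}$. If
$\alpha-\alpha_e=1$, then $e\notin\Span(Z_s)$. In particular, $e$ is not spanned
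by the elements that occur in $\Pi'$ during $[0,s]$. The latter event has
probability $A_e(s)$ and is independent of $\Pi$. The factor $\beta-\beta_e$
depends only on $\Pi$ and has expectation $K_{eg}(w)$. Therefore
\[
-\psi'(s)\leq\sum_{e\in N}x_e'(s)A_e(s)K_{eg}(w)
\overset{\eqref{eq:cap}}{\leq}a\sum_{e\in N}\mu_eK_{eg}(w)=a\,k_g(w).
\]
Integrating over $s\in[0,u]$ proves the lemma.
\end{proof}

We use Lemma~\ref{lem:cov} twice. First we bound the total loss at level $u$
caused by acceptances at later levels, which earn nothing at level $u$.

\begin{lemma}\label{lem:late}
For all $u\geq0$,
\[
\sum_{g\in N}\mu_gB_g(u)\int_u^\infty\omega_g(w)\,dw
\;\leq\;u\sum_{g\in N}\mu_g\,(A_g(u)-a)^+ .
\]
\end{lemma}

\begin{proof}
Loops contribute nothing to any sum in this proof, so we ignore them. Fix
$w\geq u$. By Lemma~\ref{lem:cov}, $B_g(u)\leq a\,u\,k_g(w)/A_g(w)$. If $w<u_g$,
then $\xi_g(w)=a/A_g(w)$, and otherwise $\xi_g(w)=1$. So~\eqref{eq:omega} gives
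\[
\omega_g(w)B_g(u)\leq
\begin{cases}
u\,\xi_g(w)k_g(w)&\text{if }w<u_g,\\
u\,\bigl(\xi_g(w)k_g(w)-\ell_g(w)\bigr)&\text{if }w\geq u_g.
\end{cases}
\]
By the symmetry of $K$, at level $w$ we have
\[
\sum_g\mu_g\xi_gk_g=\sum_{e,g}\mu_e\mu_g\xi_gK_{eg}=\sum_e\mu_e\ell_e .
\]
Consequently,
\[
\sum_g\mu_g\omega_g(w)B_g(u)\leq u\sum_{g\colon w<u_g}\mu_g\ell_g(w).
\]
We integrate over $w\geq u$. Since $\ell_g=-A_g'$, an element with $u<u_g$
contributes $u\mu_g(A_g(u)-a)$ to the right-hand side. All other elements
contribute zero.
\end{proof}

Second, we show that the acceptances beyond $u_g$ compensate for any slow decay
of $A_g$.

\begin{lemma}\label{lem:tail}
If $g$ is not a loop and $w\geq u_g$, then
$u_g\ell_g(w)+\omega_g(w)\geq\theta A_g(w)$.
\end{lemma}

\begin{proof}
We have $B_g(u_g)=1-a=\theta a$. So Lemma~\ref{lem:cov}, applied with $u=u_g$,
gives $u_gk_g(w)\geq\theta A_g(w)$. Write $\lambda=\ell_g(w)/k_g(w)\in[0,1]$.
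Then $u_g\ell_g(w)\geq\lambda\theta A_g(w)$, while
$\omega_g(w)=(1-\lambda)(1+\theta)A_g(w)\geq(1-\lambda)\theta A_g(w)$.
\end{proof}

We can now balance the two sides. In the next lemma, the left-hand side is the
rate of acceptances at levels up to $u$, minus the rate at which acceptances
consume potential. The right-hand side bounds the rate at which the potential
decreases with time.

\begin{lemma}\label{lem:balance}
For all $u\geq0$ and $v\in[0,1]$,
\[
\sum_{g\in N}\mu_g\bigl(\min\{u,z_g\}-v\,z_gB_g(u)\bigr)
\;\geq\;\theta(1-v)\,G(Q,\theta,u)+D(Q,\theta,u).
\]
\end{lemma}

\begin{proof}
Let $\Omega_g=\int_0^u\omega_g(w)\,dw$. Then $\Omega_g\leq\min\{u,z_g\}$ and
$z_g=\Omega_g+\int_u^\infty\omega_g(w)\,dw$. By Lemma~\ref{lem:late}, the
left-hand side is at least $\sum_g\mu_gL_g$, where
\[
L_g=\Omega_g\bigl(1-vB_g(u)\bigr)-v\,u\,(A_g(u)-a)^+ .
\]
By~\eqref{eq:G} and~\eqref{eq:D}, the right-hand side equals $\sum_g\mu_gR_g$,
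where
\[
R_g=\theta(1-v)\int_0^u\min\{A_g(w),a\}\,dw+\min\{u,u_g\}\min\{A_g(u),a\}.
\]
We show that $L_g\geq R_g$ for every $g$. For loops both terms vanish, so assume
that $g$ is not a loop.

\textbf{Case $u\leq u_g$.} Here $\Omega_g=u$ and $A_g(u)\geq a$, so that
$L_g=u(1-v+va)$. Using $\theta a=1-a$, we get
$R_g=u\bigl((1-a)(1-v)+a\bigr)=L_g$.

\textbf{Case $u>u_g$.} Here
\begin{align*}
L_g&\geq u_g\bigl(1-vB_g(u)\bigr)+(1-v)\int_{u_g}^u\omega_g(w)\,dw,\\
R_g&=\theta(1-v)\Bigl(a\,u_g+\int_{u_g}^uA_g(w)\,dw\Bigr)+u_gA_g(u).
\end{align*}
We have $1-vB_g(u)-A_g(u)=(1-v)B_g(u)$ and
$B_g(u)-\theta a=\int_{u_g}^u\ell_g(w)\,dw$. Therefore
\[
L_g-R_g\geq(1-v)\int_{u_g}^u\bigl(u_g\ell_g(w)+\omega_g(w)-\theta A_g(w)\bigr)\,dw,
\]
which is nonnegative by Lemma~\ref{lem:tail}.
\end{proof}

\subsection{The guarantee and its optimality}

The following statement is the level-by-level form of our guarantee.

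\begin{theorem}\label{thm:level}
For every $u\geq0$, the expected number of requests of level at most $u$ accepted
by Algorithm~\ref{alg:main} is at least $\gamma f_M(u\mu)$.
\end{theorem}

\begin{proof}
Let $Q_t$ be the residual matroid at time $t$, and let $Y_t$ be the number of
requests of level at most $u$ accepted by then. Set
\[
\Phi_t=Y_t+v(\theta(t))\,G(Q_t,\theta(t),u).
\]
The process $Q_t$ has finitely many states, and its jump rates are bounded on
compact subintervals of $[0,T(\gamma))$. Moreover, $G$ is locally Lipschitz in
$\theta$. Hence $\E[\Phi_t]$ is locally absolutely continuous, and its derivative
is, almost everywhere, the expectation of the drift of $\Phi_t$.

Given $Q_t$, the element $g$ is accepted at rate $\mu_gz_g$. It is accepted with
level at most $u$ at rate $\mu_g\min\{u,z_g\}$. By Lemma~\ref{lem:contract}, the
acceptances contribute at least
\[
\sum_{g\in N}\mu_g\bigl(\min\{u,z_g\}-v\,z_gB_g(u)\bigr)
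\]
to the drift. By~\eqref{eq:rates} and Lemma~\ref{lem:shift}, the passage of time
contributes at least
\[
-\theta(1-v)\,G-v\cdot\frac1{av}\cdot aD=-\theta(1-v)\,G-D .
\]
The sum of these two quantities is nonnegative by Lemma~\ref{lem:balance}.
Therefore $\E[\Phi_t]\geq\Phi_0=\gamma f_M(u\mu)$ for all $t<T(\gamma)$. Finally,
$v\to0$ as $t\to T(\gamma)$, and $G$ is at most the rank of $M$. This proves the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $c\geq0$, apply Theorem~\ref{thm:level} with $u=1-F(c)$. The expected number
of accepted requests of value above $c$ is at least $\gamma f_M((1-F(c))\mu)$.
Integrating over $c$ and using~\eqref{eq:opt} gives the guarantee.

Optimality in rank one is known~\cite{Ker86,All07,BCDV22}. We give the short
argument for our model. Define
\[
R(s)=1-\gamma+\gamma(1+s)e^{-s},\qquad
\nu(s)=\frac{\gamma e^{-s}}{R(s)},\qquad
W(\theta)=\int_\theta^\infty\frac{\nu(s)}{R(s)}\,ds .
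\]
Then $t'(s)=\nu(s)$, $(1/R)'=s\nu/R$ and $\nu'=-\nu(1-s\nu)$. Take a single
element with rate $1/\varepsilon$. Each request draws $s$ uniformly from
$[0,1/\varepsilon]$. Its value is $W(s)+1/\varepsilon$ if $s\leq\varepsilon$, and
$W(s)$ otherwise.

Credit an algorithm with $W(\theta(t))$ for as long as it has accepted nothing.
This credit decreases at rate $1/R(\theta)$. By exchanging the credit for a
request, the algorithm gains at rate at most
\[
1+\int_0^\theta\bigl(W(s)-W(\theta)\bigr)\,ds
=1+\int_0^\theta\frac{s\,\nu(s)}{R(s)}\,ds=\frac1{R(\theta)} .
\]
So no algorithm earns more than $W(0)$ in expectation on horizon $T(\gamma)$. As
$\varepsilon\to0$, the benchmark $\OPT$ tends to
\[
P=1+\int_0^\infty W(s)e^{-s}\,ds=1+\int_0^\infty(1-e^{-s})\frac{\nu(s)}{R(s)}\,ds .
\]
Since $1-\gamma(1-e^{-s})=R(s)(1-s\nu(s))$, we have
\[
W(0)-\gamma(P-1)=\int_0^\infty\nu(s)\bigl(1-s\nu(s)\bigr)\,ds=\nu(0)=\gamma .
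\]
Thus $W(0)=\gamma P$.
\end{proof}

\section{Elements arriving once in random order}\label{sec:once}

We now assume that each element arrives exactly once, in uniformly random order,
with an independent value drawn from $F$. Let $\rho(p)$ be the expected rank in
$M$ of a set that contains each element independently with probability $p$. The
expected offline optimum is $\int_0^\infty\rho(1-F(c))\,dc$. We first show that
Algorithm~\ref{alg:main} can be simulated exactly.

\begin{lemma}\label{lem:simulate}
In the random order model, there is an algorithm that accepts in expectation at
least $\Gamma\rho(1-e^{-u})$ elements of level at most $u$, simultaneously for
all $u\in[0,1]$.
\end{lemma}

\begin{proof}
Draw $|N|$ independent uniform times in $[0,1]$, sort them, and assign them to
the arrivals in order. Each element $e$ then has an independent uniform time
$t_e$ and level $U_e$. We also give it an independent uniform coin
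$C_e\in[0,1]$.

We use the thresholds of Algorithm~\ref{alg:main} with $\gamma=\Gamma$ and
$\mu_e=1$ for all $e$. Dummy requests with levels above $1$ are generated and
treated as before. Let
\[
q_e(t)=\min\{1,z_e(Q_t,\theta(t))\},\qquad
s_e(t)=\exp\Bigl(-\int_0^tq_e(t')\,dt'\Bigr).
\]
We accept $e$ on its arrival if and only if $U_e<q_e(t_e)$ and
$C_e\leq s_e(t_e)$.

Condition on the acceptances before time $t$. They determine $q_e$ and $s_e$ up
to time $t$. For an element $e$ that has not been accepted, the only information
obtained is that $(t_e,U_e,C_e)$ lies outside the acceptance region swept so far.
This region has volume $\int_0^tq_es_e=1-s_e(t)$. Thus the triples of the
unaccepted elements are conditionally independent, and that of $e$ is uniform on
a set of volume $s_e(t)$. Hence $e$ is accepted at time $t$ with level
$u<q_e(t)$ at conditional intensity $s_e(t)/s_e(t)=1$.

These are exactly the acceptance intensities in the Poisson model. So
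Theorem~\ref{thm:level} applies, and with unit rates we have
$f_M(u\mu)=\rho(1-e^{-u})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:once}]
By Lemma~\ref{lem:simulate} and integration over the values, it suffices to show
that
\[
\rho(1-e^{-u})\geq\Bigl(1-\frac{\ln k}{k}\Bigr)\rho(u)\qquad\text{for all }u\in[0,1].
\]

First let $u\leq(\ln k)/k$. By submodularity of the rank, $\rho$ is concave, and
$\rho(0)=0$. Since $1-e^{-u}\geq u(1-u/2)$, we obtain
$\rho(1-e^{-u})\geq(1-u/2)\rho(u)$, which is enough.

Now let $u>(\ln k)/k$, and expose a sample with probability $p=1-e^{-u}$ on the
$k$ disjoint bases, one basis at a time. Suppose that the rank of the exposed
part falls short of $r(N)$ by $d$. Then the next basis contains $d$ elements that
are independent over the exposed part, and each of them is sampled with
probability $p$. So each basis multiplies the expected shortfall by at most
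$1-p$. Hence
\[
\rho(1-e^{-u})\geq(1-e^{-ku})\,r(N)\geq\Bigl(1-\frac1k\Bigr)\rho(u),
\]
and $1/k\leq(\ln k)/k$ for $k\geq3$.
\end{proof}

The first case of this proof also gives the guarantee $(1-p/2)\Gamma$ on every
matroid whenever each value is positive with probability at most $p$.

\section{Conclusions}

Under Poisson arrivals with i.i.d.\ values, matroid constraints cost nothing in
the worst case beyond the loss already present in rank one. This holds for the
prophet inequality itself, where the optimal guarantee is the Hill--Kertz
constant, and along the entire trade-off between market size and guarantee.

Two questions remain. The first is whether the factor $1-(\ln k)/k$ in
Theorem~\ref{thm:once} can be removed. Our simulation discards some arrivals that
meet their price, so there is room for improvement. The second is whether
Theorem~\ref{thm:main} holds when different elements have different value
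distributions. Our proof uses in Lemmas~\ref{lem:shift} and~\ref{lem:late} that
the requests at all levels are distributed over the elements in the same
proportions, and a new idea seems necessary without this property.

\begin{thebibliography}{99}

\bibitem{ABH26}
H.~Abdi, K.~Banihashem, M.~Hajiaghayi, Z.~Huang, D.~Mittal, and S.~Singla.
As easy as rank one: Optimal algorithms for matroid secretary and single-sample
matroid prophet. arXiv:2611.08869, 2026.

\bibitem{All07}
P.~C. Allaart. Prophet inequalities for i.i.d.\ random variables with random
arrival times. \emph{Sequential Analysis}, 26, 2007.

\bibitem{BIK07}
M.~Babaioff, N.~Immorlica, and R.~Kleinberg. Matroids, secretary problems, and
online mechanisms. In \emph{SODA}, 2007.

\bibitem{BCDV22}
J.~Brustle, J.~Correa, P.~D\"utting, and V.~Verdugo. The competition complexity
of dynamic pricing. In \emph{EC}, 2022.

\bibitem{CFH21}
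J.~Correa, P.~Foncea, R.~Hoeksma, T.~Oosterwijk, and T.~Vredeveld. Posted price
mechanisms and optimal threshold strategies for random arrivals.
\emph{Mathematics of Operations Research}, 46, 2021.

\bibitem{EHKS18}
S.~Ehsani, M.~Hajiaghayi, T.~Kesselheim, and S.~Singla. Prophet secretary for
combinatorial auctions and matroids. In \emph{SODA}, 2018.

\bibitem{EH26}
H.~Esfandiari and M.~Hajiaghayi. Prophet secretary for matroids and XOS
valuations: A separation at $1-1/e$ and a $0.6767$ guarantee for i.i.d.\ weights.
arXiv:2611.06891, 2026.

\bibitem{HK82}
T.~P. Hill and R.~P. Kertz. Comparisons of stop rule and supremum expectations of
i.i.d.\ random variables. \emph{Annals of Probability}, 10, 1982.

\bibitem{Hua26}
Z.~Huang. Settling the matroid secretary problem. arXiv:2609.30421, 2026.

\bibitem{JSZ13}
P.~Jaillet, J.~A. Soto, and R.~Zenklusen. Advances on matroid secretary problems:
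Free order model and laminar case. In \emph{IPCO}, 2013. arXiv:1207.1333.

\bibitem{Ker86}
R.~P. Kertz. Stop rule and supremum expectations of i.i.d.\ random variables: A
complete comparison by conjugate duality. \emph{Journal of Multivariate
Analysis}, 19, 1986.

\bibitem{KW12}
R.~Kleinberg and S.~M. Weinberg. Matroid prophet inequalities. In \emph{STOC},
2012.

\bibitem{LPY23}
G.~Last, G.~Peccati, and D.~Yogeshwaran. Phase transitions and noise sensitivity
on the Poisson space via stopping sets and decision trees. \emph{Random
Structures \& Algorithms}, 63, 2023.

\bibitem{OSSS05}
R.~O'Donnell, M.~Saks, O.~Schramm, and R.~A. Servedio. Every decision tree has an
influential variable. In \emph{FOCS}, 2005.

\bibitem{PT26}
B.~Peng and Z.~G. Tang. Order-selection prophet inequality goes i.i.d.
arXiv:2610.34892, 2026.

\bibitem{Sin26}
S.~Singla. The matroid secretary conjecture is true. arXiv:2609.14555, 2026.

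\end{thebibliography}

\end{document}
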